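\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Elliptic quintics on the quartic double solid]
{Elliptic quintics on the quartic double solid and a divisor of class
$4\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general quartic double solid. A theorem of Markushevich and
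Tikhomirov asserts that the elliptic quintics on $X$ form an irreducible
family of dimension 10, that their Serre bundles fill an open subset of a
component $M$ of the moduli space $M_X(2;0,3)$, and that the Abel--Jacobi
map sends $M$ with degree 84 onto a translate of the theta divisor. We give
short proofs of the first two assertions and of the generic finiteness of
the map. The third assertion is false. We prove that the map is birational
onto a divisor whose class is four times that of the theta divisor.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The quartic double solid $\pi:X\to\PP^3$ has a 10-dimensional intermediate
Jacobian $J(X)$, which has mostly been studied through families of curves on
$X$. Welters \cite{We} showed that the septics of genus 4 dominate $J(X)$.
Tikhomirov \cite{T1} parametrized the theta divisor $\Theta$ by sextics of
genus 3. Clemens \cite{C2} gave a second proof of this, based on his
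degeneration of $X$ into two copies of $\PP^3$ \cite{C1}.

Elliptic quintics were taken up by Tikhomirov \cite{T2} and by Markushevich
and Tikhomirov \cite{MT}. Serre's construction turns these curves into
stable bundles of rank 2 with $c_1=0$, $c_2=3$. For general $X$, the main
result of \cite{MT} (Theorems 1.4, 2.7, 4.7 and 5.1 of the arXiv version,
whose numbering we use) consists of three assertions.
\begin{itemize}
\item[(A)] The family $\cC^1_5(X)$ of elliptic quintics is irreducible of
dimension~10.
\item[(B)] Their bundles form an open subset $M_0$ of an irreducible
component of $M_X(2;0,3)$. The Abel--Jacobi map factors as
$$\cC^1_5(X)\xrightarrow{f}M_0\xrightarrow{g}J(X),$$
where the fibres of $f$ are open in $\PP^1$ and $g$ is quasi-finite.
\item[(C)] The closure $D$ of $g(M_0)$ is a translate of $\Theta$, and
$g:M_0\to D$ has degree 84.
\end{itemize}
We know of no later proof or correction of this result.

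In this paper we give short proofs of (A) and (B). We cannot do the same for
(C), because \emph{both halves of {\rm(C)} are false}. We prove instead
(Theorem \ref{main}):
\begin{itemize}
\item[(C$'$)] The map $g:M_0\to D$ is birational, and $D$ has cohomology
class $4[\Theta]$.
\end{itemize}

The proofs rest on one observation. Write $X$ as $y^2=F$. An elliptic
quintic on $X$ lies on a unique surface $y=q$, where $q$ is a quadratic
form, and this surface is the quartic $F-q^2=0$. So $M_0$ is birational to
$$Z_F=\{q\mid F-q^2\in\Lambda\},$$
where $\Lambda$ is the hypersurface of quartics containing an elliptic
quintic. The Gauss map of $g$ is $q\mapsto[q]$. If the pencil $F-uq^2$ meets
$\Lambda$ at $u=u_1,\dots,u_n$, then for the double solid $y^2=F-tq^2$ the
fibre of the Gauss map over $[q]$ consists of the points
$$\pm\sqrt{u_1-t}\;q,\ \dots,\ \pm\sqrt{u_n-t}\;q .$$
A loop around $t=u_i$ exchanges two of them and fixes the rest. This gives
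both the irreducibility of $Z_F$ and the birationality of $g$. No auxiliary
families of curves and no smoothing arguments are needed.

To find the class of $D$ we follow \cite{C2} and \cite{MT} in using Clemens'
degeneration. We obtain $(\deg g)[D]=2\delta[\Theta]$, where $\delta$ is the
number of elliptic quintics through ten general points of a quadric surface.
The idea of reducing to this number is from \cite{MT}. The list of points
above shows that nothing is lost in the limit. Finally, null-correlation
bundles give $\delta=2$. This computation does not use the birationality of
$g$, so it excludes the degree 84 a second time.

The disagreement with \cite{MT} can be traced to two places. First,
Corollary 4.5 there gives $\delta=42$, which is Getzler's number for ten
general points of $\PP^3$ \cite{Ge}. The map used to specialize the points
is \'etale at the relevant points but is not proper; see Remark \ref{forty}.
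Second, the inclusion of $D$ in a translate of $\Theta$ is deduced from a
criterion of Welters by means of parts (ii) and (iii) of
\cite[Lemma 2.6]{MT}. These conflict: (ii) puts a general line of $X$ on a
member of a certain linear system, while (iii) says that the members of that
system do not contain all the lines.

Our computation of the differential of $g$ is that of Welters \cite{We},
which is also used in \cite{MT}. The vanishing in Lemma \ref{space}(iii) is
due to Ellingsrud and Laksov \cite{EL}, and Lemma \ref{restrict} is, to our
knowledge, due to Le Potier \cite{LP}. We prove all three. The monodromy of
Gauss maps and their behaviour under specialization have been used for other
purposes in \cite{Kr} and \cite{CK}.

Section 1 introduces $\Lambda$ and $Z_F$. Section 2 proves (A) and shows
that the general fibre of the Abel--Jacobi map is a single pencil. Section 3
expresses the class of $D$ through $\delta$, and Section 4 computes
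$\delta$. Section 5 proves (B), using only Sections 1 and 2, and states the
result in terms of vector bundles.

\section{Elliptic quintics and quartic surfaces}

\subsection{Notation}
We work over $\CC$.
\begin{itemize}
\item $V=H^0(\cO_{\PP^3}(2))$ and $V_4=H^0(\cO_{\PP^3}(4))$, of dimensions
10 and 35.
\item $Y$, the total space of $\cO_{\PP^3}(2)$, with fibre coordinate $y$.
\item $X=X_F=\{y^2=F\}\subset Y$ for $F\in V_4$, with projection
$\pi:X\to\PP^3$. If $X$ is smooth, then $\Pic X=\ZZ\,\cO_X(1)$,
$K_X=\cO_X(-2)$ and $h^{2,1}(X)=10$.
\item $\cH$, the Hilbert scheme of elliptic quintics in $\PP^3$, that is, of
smooth connected curves of degree 5 and genus 1.
\item $\cC^1_5(X)$, the Hilbert scheme of curves in $X$ which $\pi$ maps
isomorphically onto a curve of $\cH$, as in \cite{MT}.
\item $\Phi:\cC^1_5(X)\to J(X)$, the Abel--Jacobi map, defined up to
translation; $D$, the closure of its image; $\theta$, the class of $\Theta$.
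\end{itemize}
A sheaf is \emph{acyclic} if all its cohomology groups vanish, including
$H^0$. We often use that a dense open subset of an irreducible variety is
dense in the general fibre of any dominant morphism from that variety.

\subsection{Quintics in $\PP^3$}
A symplectic form $\omega$ on $\CC^4$ defines a \emph{null-correlation
bundle} $\cN$ on $\PP^3$ by
\begin{equation}\label{nc}
0\to\cO(-1)\xrightarrow{\ \omega\ }\Omega(1)\to\cN\to0 .
\end{equation}
These are exactly the stable bundles of rank 2 with $c_1=0$, $c_2=1$. The
lines on which $\cN$ is nontrivial are the $\omega$-isotropic ones, so $\cN$
determines $\omega$ up to a scalar. See \cite[I.4.2, II.4.3]{OSS}.

\begin{lemma}\label{acyclic}
The bundles $\cN$, $\cN(-2)$, $\cN(-4)$ and $\cN\otimes\cN(-2)$ are acyclic.
\end{lemma}

\begin{proof}
For the first three use \eqref{nc} and Serre duality. The last one is
$\cO(-2)\oplus(S^2\cN)(-2)$. From \eqref{nc} and the Euler sequence we get
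\begin{gather*}
0\to\Omega(-2)\to S^2\Omega\to(S^2\cN)(-2)\to0,\\
0\to S^2\Omega\to\cO(-2)^{10}\to\cO(-1)^4\to0,
\end{gather*}
and $\Omega(-2)$, $\cO(-2)$, $\cO(-1)$ are acyclic.
\end{proof}

\begin{lemma}\label{space}
The scheme $\cH$ is smooth and irreducible of dimension $20$. For every
$C\in\cH$:

(i) the restriction $V\to H^0(\cO_C(2))$ is bijective, and $\cI_C(4)$ is
globally generated with $h^0=15$;

(ii) $C$ is the zero scheme of a section of $\cN(2)$ for a unique
null-correlation bundle $\cN$;

(iii) $N_{C/\PP^3}(-2)$ is acyclic.

Conversely, a general section of any $\cN(2)$ vanishes on an elliptic
quintic.
\end{lemma}

\begin{proof}
(i) A smooth connected quintic on a plane or a quadric has genus 0, 2 or 6.
So the restriction is injective, and both spaces have dimension 10. It
follows that $\cI_C$ is 3-regular, which gives the rest.

(ii) Since $K_C$ is trivial, Serre's construction gives a unique bundle
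$\cN$ with $0\to\cO\to\cN(2)\to\cI_C(4)\to0$. It has $c_1=0$, $c_2=1$, and
it is stable because $H^0(\cN)=H^0(\cI_C(2))=0$.

(iii) The sheaf $N_{C/\PP^3}(-2)=\cN|_C$ has a Koszul resolution by the
acyclic bundles $\cN(-4)$, $\cN\otimes\cN(-2)$, $\cN$.

By \eqref{nc}, $\cN(2)$ is globally generated. So its general section
vanishes on a smooth quintic with trivial canonical bundle, which is
connected because $H^1(\cN(-2))=0$. Thus $\cH$ is the image of an
irreducible family of pairs ($\omega$, section). Finally, (iii) gives
$h^1(N_{C/\PP^3})=0$ and $h^0(N_{C/\PP^3})=20$.
\end{proof}

\subsection{Quartics through a quintic}
The pairs $(C,P)\in\cH\times V_4$ with $P|_C=0$ form a vector bundle
$\Gamma$ of rank 15 over $\cH$. Let $\Lambda\subset V_4$ be the closure of
its image. It is an irreducible cone.

\begin{lemma}\label{NL}
The cone $\Lambda$ is a hypersurface. For general $P\in\Lambda$ the surface
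$S=\{P=0\}$ is smooth, and its elliptic quintics are the smooth members of a
single pencil.
\end{lemma}

\begin{proof}
A general quartic through $C$ is smooth off $C$ by Bertini's theorem. It is
smooth along $C$ because a general element of a space of sections generating
the rank 2 bundle $N^\vee_{C/\PP^3}(4)$ has no zero. An elliptic curve on a
K3 surface moves in a pencil and in no larger family. Hence
$\dim\Lambda=35-1$.

The period map of smooth quartics is a submersion, so those of Picard number
at least 3 lie in countably many subsets of codimension 2. For very general
$P\in\Lambda$, therefore, the class of any elliptic quintic $C'\subset S$ is
$ah+bC$, where $h$ is the plane class and $a,b\in\mathbb Q$. The equations
$C'^2=4a^2+10ab=0$ and $h\cdot C'=4a+5b=5$ give $(a,b)=(0,1)$ or $(5/2,-1)$.
The second solution is impossible, as it gives $C\cdot C'=25/2$. So the very
general fibre of $\Gamma\to\Lambda$ is irreducible, and then so is the
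general one.
\end{proof}

Fix a smooth dense open cone $\Lambda^\circ\subset\Lambda$ on which the
conclusion of the lemma holds and over which $\Gamma\to\Lambda$ is smooth.

\begin{lemma}\label{lines}
Let $R\subset V_4$ be an irreducible hypersurface and $R'\subsetneq R$ a
closed subset. For general $(F,q)\in V_4\times V$, the line
$\{F-uq^2\mid u\in\CC\}$ meets $R$, is transverse to it, and misses $R'$.
\end{lemma}

\begin{proof}
The squares span $V_4$. So if $P$ is a smooth point of $R$, then
$q^2\notin T_PR$ for general $q$. At such points the map
$$R\times V\times\CC\to V_4\times V,\qquad(P,q,u)\mapsto(P+uq^2,q),$$
between irreducible varieties of dimension 45, is \'etale. Hence it is
dominant. Its general fibre misses the proper closed subset where
$P\in R'$ or $q^2\in T_PR$.
\end{proof}

Let $n\ge1$ be the number of intersection points when $R=\Lambda$.

\subsection{Quintics on $X$}
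Put
$$Z_F=\{q\in V\mid F-q^2\in\Lambda\},\qquad
Z_F^\circ=\{q\in V\mid F-q^2\in\Lambda^\circ\}.$$

\begin{proposition}\label{model}
For general $F$, the scheme $\cC^1_5(X_F)$ is nonempty and smooth of pure
dimension $10$, and $Z_F^\circ$ is smooth and dense in the hypersurface
$Z_F$. A dense open subset of $\cC^1_5(X_F)$ maps smoothly onto $Z_F^\circ$.
The fibre over $q$ consists of the smooth members of a pencil on the surface
$X_F\cap\{y=q\}$.
\end{proposition}

\begin{proof}
A lifting of $C\in\cH$ to $Y$ is a section of $\cO_C(2)$. By Lemma
\ref{space}(i) it is given by $y=q$ for a unique $q\in V$. We denote it by
$(C,q)$. It lies in $X_F$ if and only if $F-q^2$ vanishes on $C$. The same
holds in families, so $\cC^1_5(X_F)$ is the scheme-theoretic fibre over $F$
of the composition
$$\Gamma\times V\to\Lambda\times V\to V_4,\qquad
(C,P,q)\mapsto(P,q)\mapsto P+q^2 .$$
The second map has fibre $Z_F$ and is dominant by Lemma \ref{lines}. Now
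apply generic smoothness to the smooth irreducible varieties
$\Gamma\times V$ and $\Lambda^\circ\times V$, of dimensions 45 and 44.
\end{proof}

\section{The fibres of the Abel--Jacobi map}

Let $F$ be general. Being constant on pencils, $\Phi$ descends to a morphism
$$\psi:Z_F^\circ\to J(X).$$
The cycle $(C,q)+(C,-q)=\pi^*C$ has constant rational equivalence class, so
\begin{equation}\label{odd}
\psi(q)+\psi(-q)=\mathrm{const}.
\end{equation}

\subsection{The differential}
We use Griffiths' formula (see \cite[\S2]{We}): the transpose of $d\Phi$ at
a smooth curve $C\subset X$ is the natural map
$$H^1(\Omega_X^2)=H^1(T_X(-2))\to H^1(N_{C/X}(-2))=H^0(N_{C/X})^\vee .$$

\begin{proposition}\label{gauss}
There is an isomorphism of $V$ with the cotangent space $H^1(\Omega^2_X)$ of
$J(X)$ under which the image of $d\Phi$ at any point $(C,q)$ is the
hyperplane annihilated by $q$. In particular, $d\Phi$ has rank $9$
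everywhere and $\psi$ is unramified.
\end{proposition}

\begin{proof}
Consider the exact sequences
\begin{gather*}
0\to T_X(-2)\to T_Y|_X(-2)\to\cO_X(2)\to0,\\
0\to N_{C/X}(-2)\to N_{C/Y}(-2)\to\cO_C(2)\to0,
\end{gather*}
of which the first maps to the second. In each middle term $\partial_y$
spans a trivial subbundle. The quotients are $\pi^*T_{\PP^3}(-2)$ and
$N_{C/\PP^3}(-2)$, and neither has sections. So $\partial_y$ spans the
sections of each middle term, and the kernels of the two coboundary maps are
spanned by $y$ and by $y|_C=q|_C$.

Since $H^0(\cO_X(2))=V\oplus\CC y$ and $h^{2,1}=10$, the first coboundary
identifies $V$ with $H^1(\Omega_X^2)$. The transpose of $d\Phi$ is then the
isomorphism $V\to H^0(\cO_C(2))$ followed by the second coboundary. Its
kernel is $\CC q$, and $q\ne0$ because $F\notin\Lambda$.
\end{proof}

\subsection{A pencil of double solids}
Let $(F,q)\in V_4\times V$ be general and put $F_t=F-tq^2$. Let
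$u_1,\dots,u_n$ be the values of $t$ for which $F_t\in\Lambda$. By Lemma
\ref{lines}, all $F_{u_i}$ lie in $\Lambda^\circ$. Since
$F_t-(\lambda q)^2=F_{t+\lambda^2}$, for any other $t$ we have
\begin{equation}\label{roots}
Z_{F_t}\cap\CC q=\{\pm\sqrt{u_i-t}\;q\mid i=1,\dots,n\}
\subset Z^\circ_{F_t}.
\end{equation}
In particular, a general $Z_F$ has degree $2n$. A loop in the $t$-plane that
goes once around $u_i$ and around no other $u_j$ exchanges the two points of
index $i$ and fixes the others.

\begin{theorem}\label{irred}
For general $X$, the variety $\cC^1_5(X)$ is smooth and irreducible of
dimension $10$.
\end{theorem}

\begin{proof}
By Proposition \ref{model} it suffices to show that $Z_F^\circ$ is
connected. Choose an open set $O\subset V_4\setminus\Lambda$, the complement
of a hypersurface, over which Propositions \ref{model} and \ref{gauss} hold,
$\deg Z_F=2n$, and the $Z_F^\circ$ form a topologically locally trivial
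fibration. Its total space is open in $\Lambda^\circ\times V$, hence
connected. So $\pi_1(O)$ acts transitively on the components of a fibre. We
show that it also acts trivially.

The group $\pi_1(O)$ is normally generated by one meridian for each
component of $V_4\setminus O$. By Lemma \ref{lines} we may take these to be
small loops in a general line $\{F_t\}$. Such a loop acts on the $2n$ points
\eqref{roots} either trivially or by one transposition.

Each of these points lies on just one component of $Z_{F_t}$, and by
B\'ezout's theorem a component of degree $d$ contains exactly $d$ of them.
We have $d\ge2$, because $\psi$ is unramified, whereas a rational map from a
hyperplane to an abelian variety is constant. So each component contains
either a fixed point or both transposed points. In both cases the loop
preserves it.
\end{proof}

Thus $D$ is an irreducible divisor. In the next proof we use that
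Abel--Jacobi maps are algebraic in families: for a smooth projective family
of uniruled threefolds, the normal function of a fibrewise homologically
trivial cycle of codimension 2 is algebraic \cite[Corollary 2]{ACV}.

\begin{theorem}\label{birat}
For general $X$, the map $\psi:Z_F^\circ\to D$ is birational. The general
fibre of $\Phi:\cC^1_5(X)\to D$ is an open subset of a single $\PP^1$.
\end{theorem}

\begin{proof}
By Proposition \ref{gauss}, two points of $Z_F^\circ$ over the same smooth
point of $D$ are proportional, since both span the conormal line. So it
suffices to show that $\psi$ is injective on $Z_F\cap\CC q$ for general
$(F,q)\in V_4\times V$.

Over a dense Zariski open set of pairs $(F,q)$, these finite sets form an
unramified covering. The relation $\psi(p)=\psi(p')$ on its fibres is
algebraic, so after shrinking the open set it is preserved by monodromy. We
may also assume that $\psi(p)\ne\psi(-p)$ for every point $p$ of the
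covering. Indeed, by \eqref{odd} and the quasi-finiteness of $\psi$,
equality holds at only finitely many points of each $Z_F^\circ$.

Suppose that $\psi(p)=\psi(p')$ for distinct $p,p'\in Z_F\cap\CC q$. Then
$p'\ne-p$. By \eqref{roots}, some loop in the line $\{F_t\}$ takes $p$ to
$-p$ and fixes $p'$. Hence $\psi(-p)=\psi(p')=\psi(p)$, a contradiction.

The last assertion follows from Proposition \ref{model}.
\end{proof}

\section{Quintics on a degenerate double solid}

Let $Q\subset\PP^3$ be a smooth quadric. The morphism
$$\cH\to\Hilb^{10}Q,\qquad C\mapsto C\cap Q,$$
goes between smooth irreducible varieties of dimension 20. Its differential
is the restriction $H^0(N_{C/\PP^3})\to H^0(N_{C/\PP^3}|_{C\cap Q})$, so it
is \'etale by Lemma \ref{space}(iii). Let $\delta\ge1$ be its degree. In
this section we show, without using Theorem \ref{birat}, that
$(\deg\psi)[D]=2\delta\,\theta$.

\subsection{Limits of Hodge structures}
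We recall three standard facts; see \cite[Chapter 11]{PS} for the first two
and \cite{Ii} for the third. Let $\mathbf A\to\Delta$ be a projective
semistable family over a small disc. Let $T$ be a component of the central
fibre $A_0$, and $T^\circ$ the complement in $T$ of the other components.
\begin{itemize}
\item[(H1)] The cohomology of a nearby fibre $A_s$ carries a limit mixed
Hodge structure, for which the restriction $H^k(A_s)\to H^k(T^\circ)$ is a
morphism. Morphisms of variations induce morphisms of the limits and of the
canonical extensions of the Hodge bundles.
\item[(H2)] $W_1H^1(A_s,\mathbb Q)$ is the image of
$H^1(\mathbf A,\mathbb Q)$. The sections of the canonical extension of the
bundle $H^0(\Omega^1_{A_s})$ are the relative logarithmic 1-forms, and the
map in (H1) restricts them to $T^\circ$.
\item[(H3)] If $J_0$ is a semiabelian variety, every morphism of mixed Hodge
structures $H^1(J_0,\ZZ)\to H^1(T^\circ,\ZZ)$ is induced by a morphism
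$T^\circ\to J_0$, unique up to translation.
\end{itemize}

\subsection{The limit of the intermediate Jacobian}
Fix a very general pair $(F,G)\in V_4\times V$. Let $Q=\{G=0\}$ and
$B=\{F=G=0\}$, a curve of genus 9. Following Clemens \cite{C1}, consider the
double solids $X_t=X_{G^2+tF}$. The divisor $D$ varies algebraically with
the double solid, up to translation, so the class $(\deg\psi)[D]$ is locally
constant over a dense Zariski open subset of $V_4$. It is therefore enough
to compute it for $X_t$ with $t\neq0$ small.

The substitution $y=G+tv$ turns the equation of $X_t$ into $tv^2+2Gv=F$. In
the $\PP^1$-bundle over $\PP^3$ with fibre coordinates $(v:w)$, the equation
$$tv^2+2Gvw-Fw^2=0$$
defines a semistable family. Its central fibre consists of
$\{w=0\}\simeq\PP^3$ and the blowup $\widetilde\PP=\{2Gv=Fw\}$ of $\PP^3$
along $B$. They meet in a copy of $Q$. Put
$$U=\widetilde\PP\setminus Q=\{2Gv=F\}.$$
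Let $H=H^1(J(X_t),\ZZ)=H^3(X_t,\ZZ)(1)$, with its limit mixed Hodge
structure.

\begin{lemma}\label{J0}
The group $W_0H$ has rank $1$, and $H/W_0=H^3(U,\ZZ)(1)=H^1(J_0,\ZZ)$, where
$J_0$ is an extension of the Jacobian $J(B)$ by $\CC^*$. The only connected
algebraic subgroups of $J_0$ are $0$, $\CC^*$ and $J_0$.
\end{lemma}

\begin{proof}
Let $l_1,l_2$ be lines from the two rulings of $Q$. The Gysin sequence reads
\begin{equation}\label{gysin}
0\to H^3(\widetilde\PP)\to H^3(U)\to\ZZ\,(l_1-l_2)\to0,
\qquad H^3(\widetilde\PP)(1)=H^1(B).
\end{equation}
This defines $J_0$. The restriction $H^3(X_t,\ZZ)\to H^3(U,\ZZ)$ is onto,
since its cokernel embeds in
$$H^4_c(\PP^3\setminus Q,\ZZ)=H_2(PGL_2(\CC),\ZZ)=0.$$
Its kernel has rank $20-19=1$. As the graded pieces of $H$ of weights 0 and
2 have equal rank, the kernel is $W_0$.

The extension class of \eqref{gysin} is the Abel--Jacobi class of $l_1-l_2$
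in $\widetilde\PP$ (see \cite{Ca}), namely $\pm\cO_B(1,-1)\in J(B)$. It is
not torsion. Indeed, for $k\ne0$ the bundle $\cO_Q(k,-k)$ has no sections on
a union of two very general curves of type $(2,2)$, hence none on $B$ by
semicontinuity. Also $J(B)$ is simple, as is the Jacobian of a very general
member of any very ample linear system on a regular surface \cite{CvG}. Any
further connected subgroup of $J_0$ would therefore map isogenously onto
$J(B)$ and split \eqref{gysin} over $\mathbb Q$.
\end{proof}

\begin{lemma}
We have $(\deg\psi)[D]=m\theta$ for an integer $m>0$.
\end{lemma}

\begin{proof}
Through the principal polarization, this class gives an endomorphism
$\epsilon$ of the variation $H^1(J(X_t))$, hence of $J_0$. Let $m$ be the
integer by which it acts on $\CC^*$. Then $(\epsilon-m)J_0$ is a quotient of
$J(B)$, so it is zero by Lemma \ref{J0}. Thus $(\epsilon-m)H\subset W_0$ has
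rank at most 1. An endomorphism of an abelian variety has even rank on
$H^1$, so $\epsilon=m$. Finally, $m>0$ because $D$ is effective.
\end{proof}

\subsection{The limit of the hypersurfaces $Z_F$}
Put
$$\bZ=\{(a,t)\in V\times\CC\mid F-2Ga-ta^2\in\Lambda\}.$$
For $t\ne0$ the substitution $q=G+ta$ identifies the fibre $Z_t$ with
$Z_{G^2+tF}$, and $q\mapsto-q$ becomes the involution
$$\iota(a,t)=(-a-2G/t,\ t).$$
Write $V=V'\oplus\CC G$ and $a=a'+\mu G$. Then $[q]=[G+tb]$ with
$b=a'/(1+t\mu)$. So the Gauss map takes the form
$$\beta:\bZ\dashrightarrow V'\times\CC,\qquad(a,t)\mapsto(b,t).$$
It has degree $2n$, and $\beta\iota=\beta$.

Let $Z_0^\circ\subset Z_0$ be the set where $P=F-2Ga$ lies in
$\Lambda^\circ$ and $G^2\notin T_P\Lambda$. It is dense in $Z_0$, because
these conditions define a dense open subset of the irreducible variety
$\Lambda\times V\times V$ of triples $(P,G,a)$.

\begin{lemma}\label{sheets}
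The map $\beta$ is a local isomorphism at every point of $Z_0^\circ$. Near a
general point of $V'\times\{0\}$, its $2n$ sheets are $n$ sections through
points of $Z_0^\circ$ and their images under $\iota$.
\end{lemma}

\begin{proof}
The condition $G^2\notin T_P\Lambda$ says that the equation of $\bZ$ has
nonzero derivative in $\mu$. So $(a',t)$, and hence $(b,t)$, are local
coordinates on $\bZ$. The points of $Z_0$ over $(b,0)$ are given by
$$(F-2Gb)-2\mu G^2\in\Lambda .$$
For general $b$ the pair $(F-2Gb,G)$ is general. By Lemma \ref{lines} there
are then $n$ solutions $\mu$, all giving points of $Z_0^\circ$. This yields
$n$ local sections of $\beta$. Their images under $\iota$ are unbounded as
$t\to0$, so they are $n$ further sheets.
\end{proof}

Take the closure of the graph of $\iota$ in
$\PP^{10}\times\PP^{10}\times\CC$, where $\PP^{10}$ is the projective
completion of $V$. Its central fibre contains two disjoint open copies of
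$Z_0$, which we call $Z_0$ and $\iota Z_0$. Semistable reduction gives,
after a base change $t=s^e$, a projective semistable family
$\widetilde\bZ\to\Delta$ mapping birationally onto this one. The total space
was already smooth over the base along $Z_0^\circ$ and $\iota Z_0^\circ$. So
the map is an isomorphism over the generic points of $Z_0$ and $\iota Z_0$.
We call the corresponding components of $\widetilde Z_0$ \emph{principal}.

For $s\ne0$ the map $\psi$ extends to a morphism
$\psi_s:\widetilde Z_s\to J(X_t)$, and the $\psi_s^*$ form a morphism of
variations. Let $T$ be any component of $\widetilde Z_0$. The composition
$H\to H^1(\widetilde Z_s)\to H^1(T^\circ)$ kills $W_0$, because $T^\circ$ is
smooth. By (H1) and (H3) it comes from a morphism
$$\psi_T:T^\circ\to J_0 .$$
Let $d_T$ be the degree of the induced morphism of ninefolds $T\to J(B)$,
with $d_T=0$ if that morphism is not onto.

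\subsection{The class of $D$}

\begin{lemma}\label{sum}
We have $m=\sum_Td_T$.
\end{lemma}

\begin{proof}
Lift an oriented basis of $H^1(J(B),\ZZ)=W_1/W_0$ to
$e_1,\dots,e_{18}\in W_1H$, and put $\kappa=e_1\wedge\dots\wedge e_{18}$.
Since $W_1=W_0^\perp$, the $e_i$ span a unimodular sublattice of $H$. Hence
$\int\theta\wedge\kappa=\pm1$, and
$$\pm m=\int_{\widetilde Z_s}\psi_s^*\kappa .$$
By (H2), each $\psi_s^*e_i$ extends to a class on $\widetilde\bZ$. Its
restriction to $T$ is the pullback of $e_i$ from $J(B)$, because this holds
on $T^\circ$ and $H^1(T)\to H^1(T^\circ)$ is injective. Since
$\widetilde Z_s$ is homologous to $\sum T$, the integral equals
$\sum d_T$. The sign is $+$ because $m>0$.
\end{proof}

\begin{lemma}\label{principal}
The sum of the $d_T$ over the principal components is $2\delta$.
\end{lemma}

\begin{proof}
By \eqref{odd}, $Z_0$ and $\iota Z_0$ contribute equally. We show that $Z_0$
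contributes $\delta$.

A pair $(C,a)\in\cH\times V$ such that $F-2Ga-ta^2$ vanishes on $C$ defines
the curve $v=a$ over $C$. It lies in $X_t$ if $t\neq0$, and in $U$ if $t=0$.
Let $\cC_0$ be the set of these pairs for $t=0$. By Lemma \ref{space}(i), a
curve $C$ occurs in $\cC_0$ if and only if $G|_C$ divides $F|_C$, and then
$a$ is unique. So $\cC_0$ is the preimage in $\cH$ of the symmetric product
$B^{(10)}\subset\Hilb^{10}Q$.

The pairs $(B,\xi)$, with $B\in|\cO_Q(4)|$ smooth and $\xi\in B^{(10)}$,
form an irreducible variety of dimension 34. Ten general points of $B$
impose independent conditions on $|\cO_Q(4)|=\PP^{24}$, so this variety
dominates $\Hilb^{10}Q$. Hence the \'etale map $\cC_0\to B^{(10)}$ has
degree $\delta$.

The part of $\cC_0$ over $Z_0^\circ$ is dense, by the irreducibility of
$\Gamma\times V\times V$. Its fibre over $a$ is an open subset of a pencil
$|C|$ on the smooth quartic $S=\{F=2Ga\}$, which contains $B$. This pencil
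restricts isomorphically to a pencil on $B$, since $H^0(\cO_S(C-B))=0$. The
general fibre of $B^{(10)}\to\Pic^{10}B$ is also a pencil. Therefore
$$\phi:Z_0^\circ\to\Pic^{10}B,\qquad a\mapsto\cO_B(C\cap Q),$$
has degree $\delta$, summed over the components of $Z_0^\circ$.

It remains to identify $\phi$, up to sign and translation, with the map
$T\to J(B)$ on each component. It suffices to compare them on $H_1$ of a
dense Zariski open subset. A loop there lifts to a loop in $\cC_0$, whose
curves sweep out a 3-cycle $\tau$ in $U$. The lifted loop deforms to nearby
$t$, by Lemma \ref{sheets} and the smoothness of $\Gamma$ over
$\Lambda^\circ$. By the definition of the Abel--Jacobi map, the deformed
loop goes to the class of $\tau$ in $H_3(X_t)=H_1(J(X_t))$. So $T\to J(B)$
sends the original loop to the class of $\tau$ in
$H_3(\widetilde\PP)\simeq H_1(B)$. Up to sign, this isomorphism intersects a
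cycle with the exceptional divisor and projects to $B$. On $U$ that divisor
has equation $G=0$. We thus get the 1-cycle swept out by $C\cap Q$, which is
the image of the loop under $\phi$.
\end{proof}

The last two lemmas already give $m\ge2$. The next one gives the exact
value.

\begin{lemma}\label{noloss}
Every component $T$ with $d_T>0$ is principal.
\end{lemma}

\begin{proof}
\emph{Step 1: if $d_T>0$, the hypersurface
$\overline{\psi_T(T^\circ)}\subset J_0$ has dominant Gauss map.}
We use the classical linearity of Gauss fibres (cf.\ \cite{GH}). Take linear
coordinates $z_i$ on the universal cover of $J_0$, and dual coordinates
$\eta_i$. The conormal variety of the hypersurface is Lagrangian for
$\sum d\eta_i\wedge dz_i$. Project it to the $\eta$-space. The tangent space
to the fibre over a general point $\eta$ of the image is then the
annihilator of the tangent space to the image at $\eta$. So it is constant
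along the fibre.

Each component of a general Gauss fibre is thus algebraic and locally affine
linear. Its closure is a coset of its stabilizer, which is an algebraic
subgroup. If it had positive dimension, it would be a coset of $\CC^*$ by
Lemma \ref{J0}. The hypersurface would then be $\CC^*$-invariant, and $d_T$
would be zero.

\emph{Step 2: if $d_T>0$, then $\beta$ is a local isomorphism from
$\widetilde\bZ$ to $V'\times\Delta$ at a general point of $T$.}
Choose a frame of the canonical extension of the bundle
$H^0(\Omega^1_{J(X_t)})$. By (H1) and (H2), it pulls back to ten relative
logarithmic forms on $\widetilde\bZ$. On $T^\circ$ they restrict to the
pullbacks under $\psi_T$ of a basis of invariant forms on $J_0$. Where these
ten forms have rank 9, the linear relation between them defines a
holomorphic map $\gamma$ to $\PP^9\times\Delta$. If $d_T>0$, then $\gamma$
is defined at a general point of $T$, and it is a local isomorphism there by
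Step 1.

For $s\ne0$, Proposition \ref{gauss} shows that $\gamma$ and $\beta$ are the
same Gauss map in two coordinate systems. So $\gamma=\rho_s\circ\beta$ for a
projective transformation $\rho_s$ depending only on $s$. By Lemma
\ref{principal}, some principal component has positive degree. At its
general point both $\beta$ and $\gamma$ are local isomorphisms. Evaluating
$\gamma\beta^{-1}$ there on eleven constant sections in general position, we
see that $\rho_s$ extends holomorphically and invertibly to $s=0$. Hence
$\beta=\rho_s^{-1}\gamma$ has the stated property for every $T$ with
$d_T>0$.

\emph{Step 3.} By Step 2, a neighbourhood of a general point of $T$ is a
sheet of $\beta$ near a general point of $V'\times\{0\}$. By Lemma
\ref{sheets}, every such sheet meets the central fibre in a principal
component.
\end{proof}

Lemmas \ref{sum}, \ref{principal} and \ref{noloss} give:

\begin{proposition}\label{class}
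For general $X$ we have $(\deg\psi)[D]=2\delta\,\theta$.
\end{proposition}

\section{Elliptic quintics through ten points of a quadric}

\subsection{Null-correlation bundles on a quadric}
By Lemma \ref{acyclic}, restriction to $Q$ gives isomorphisms
\begin{equation}\label{res}
H^0(\cN(2))\simeq H^0(\cN(2)|_Q),\qquad
\CC=\operatorname{End}\cN\simeq\operatorname{End}(\cN|_Q).
\end{equation}

\begin{lemma}\label{restrict}
If $\cN$ is general, there are exactly two null-correlation bundles $\cN'$,
including $\cN$ itself, with $\cN'|_Q\simeq\cN|_Q$.
\end{lemma}

\begin{proof}
Let $Q=\{x_0x_3=x_1x_2\}$, and for $c\neq0$ let $\cN_c$ be the bundle of the
form $dx_0\wedge dx_3+c\,dx_1\wedge dx_2$. A general element of
$\mathfrak{so}_4\simeq\bigwedge^2\CC^4$ is conjugate into a Cartan
subalgebra, so we may assume $\cN=\cN_c$ with $c\ne\pm1$.

Let $L_{ij}$ be the line joining the $i$-th and $j$-th coordinate points.
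The four lines $L_{01},L_{02},L_{31},L_{32}$ lie on $Q$ and are isotropic
for $\cN_c$. If $\cN'|_Q\simeq\cN_c|_Q$, they are isotropic for $\cN'$ too,
so $\cN'=\cN_{c'}$ for some $c'$. We show that
$\cN_{c'}|_Q\simeq\cN_c|_Q$ if and only if $c'^2=c^2$.

By the dual of \eqref{nc}, $\cN_c(1)$ is the kernel in $T_{\PP^3}$ of the
form
$$x_0\,dx_3-x_3\,dx_0+c\,(x_1\,dx_2-x_2\,dx_1).$$
For $(u,v)\in\CC^2$ consider the vector field $\sum\lambda_ix_i\partial_i$
with
$$(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(u+cv,\,-v,\,v,\,u-cv).$$
The form takes the value $-2cv(x_0x_3-x_1x_2)$ on it. So these fields define
a map $\sigma_c:\cO_Q^2\to\cN_c(1)|_Q$. It is an isomorphism off the four
lines. On $L_{ij}$, away from the coordinate points, its kernel is the line
$K_{ij}=\{\lambda_i=\lambda_j\}\subset\CC^2$. Its determinant is a section
of $\cO_Q(2)$, so it vanishes simply on each of the four lines.

Away from four points, then, $\cN_c(1)|_Q$ is the sheaf of rational sections
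of $\cO_Q^2$ with at most simple poles along the $L_{ij}$ and with polar
parts in $K_{ij}$. Being locally free, it is determined by the ordered
quadruple $(K_{ij})$ up to $GL_2$. The slopes $u/v$ of the $K_{ij}$ are
$$k_{01}=-c-1,\quad k_{02}=-c+1,\quad k_{31}=c-1,\quad k_{32}=c+1,$$
and their cross-ratio is
$$\frac{(k_{01}-k_{31})(k_{02}-k_{32})}{(k_{01}-k_{02})(k_{31}-k_{32})}
=c^2 .$$
Hence $\cN_{-c}|_Q\simeq\cN_c|_Q$.

Conversely, let $\alpha:\cN_c(1)|_Q\to\cN_{c'}(1)|_Q$ be an isomorphism. The
torus of diagonal projective transformations preserving $Q$ acts on both
subbundles of $T_{\PP^3}|_Q$. It has a dense orbit in $Q$, so the invariant
sections are exactly the fields above. By \eqref{res}, the torus acts on
$\alpha$ through a character $\chi$. Now $\det\alpha$ takes $\det\sigma_c$
to a multiple of $\det\sigma_{c'}$, since they have the same divisor. Both
are invariant, so $\chi^2=1$ and hence $\chi=1$. Thus $\alpha$ preserves
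invariant sections. It matches the two quadruples of kernels, and
$c'^2=c^2$.
\end{proof}

\subsection{Two quintics through ten points}

\begin{proposition}\label{two}
Exactly two elliptic quintics pass through ten general points of $Q$. That
is, $\delta=2$.
\end{proposition}

\begin{proof}
Let $\cN$ be general, and let $C$ be the zero scheme of a general section
$s$ of $\cN(2)$. Then $\xi=C\cap Q$ is a general point of $\Hilb^{10}Q$. Let
$C'$ be any elliptic quintic through $\xi$, defined by a section $s'$ of
$\cN'(2)$. The Koszul complex of $s'|_Q$ is a nonsplit extension
$$0\to\cO_Q\to\cN'(2)|_Q\to\cI_{\xi/Q}(4)\to0 .$$
The space $\Ext^1(\cI_{\xi/Q}(4),\cO_Q)=H^1(\cI_{\xi/Q}(2))^\vee$ has
dimension $10-9=1$. So there is an isomorphism $\cN'|_Q\simeq\cN|_Q$ taking
$s'|_Q$ to $s|_Q$.

Lemma \ref{restrict} leaves two choices for $\cN'$. By \eqref{res}, each has
exactly one such section $s'$ up to a scalar. The correspondence
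$s\mapsto s'$ is a linear isomorphism, so $s'$ is general and does vanish on
an elliptic quintic. The two quintics are distinct by Lemma
\ref{space}(ii).
\end{proof}

Together with Theorem \ref{birat} and Proposition \ref{class}, this proves:

\begin{theorem}\label{four}
For general $X$, the divisor $D$ has class $4\theta$. In particular, it is
not a translate of $\Theta$.
\end{theorem}

\begin{remark}\label{forty}
Here is a numerical check, which is not used in the proofs. Ten general
points of $Q$ lie on a pencil of curves of type $(2,3)$ and on a pencil of
type $(3,2)$. By an Euler characteristic count, each pencil has 20 singular
members, counted with multiplicity. A one-nodal member is a quintic of
geometric genus 1 which does not belong to $\cH$. Thus Proposition \ref{two}
is consistent with Getzler's number: $42=2+20+20$.
\end{remark}

\section{Vector bundles}

Let $X$ be general and let $C\in\cC^1_5(X)$ lie on the surface $y=q$. Since
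$\det N_{C/X}=\cO_C(2)$ and $H^i(\cO_X(-2))=0$ for $i=1,2$, Serre's
construction gives a unique bundle $\cE=\cE_C$ with
\begin{equation}\label{serre}
0\to\cO_X(-1)\to\cE\to\cI_{C/X}(1)\to0 .
\end{equation}
It has $c_1=0$ and $c_2=5-2=3$. It is stable, because
$H^0(\cE)=H^0(\cI_{C/X}(1))=0$. Let $f:\cC^1_5(X)\to M_X(2;0,3)$ be the
morphism $C\mapsto[\cE_C]$, and let $M_0$ be its image.

\begin{theorem}\label{main}
Let $X$ be a general quartic double solid.

(i) The family $\cC^1_5(X)$ is smooth and irreducible of dimension $10$.

(ii) The set $M_0$ is a smooth open subset of a $9$-dimensional irreducible
component of $M_X(2;0,3)$. The fibres of $f:\cC^1_5(X)\to M_0$ are open
subsets of $\PP^1$.

(iii) We have $\Phi=g\circ f$, where $g:M_0\to J(X)$ is the Abel--Jacobi map
defined by $c_2$, suitably translated. The morphism $g$ is unramified, hence
quasi-finite.

(iv) The morphism $g$ is birational onto a divisor of class $4[\Theta]$.
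\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{irred}.

(ii) By Lemma \ref{space}(i), $\cI_{C/X}(2)$ has no higher cohomology, and
its sections are the multiples of $y-q$. By \eqref{serre}, $h^0(\cE(1))=2$
and $h^i(\cE(1))=0$ for $i>0$. So the sections of $\cE(1)$ extend to any
deformation of $\cE$. Vanishing on an elliptic quintic is an open condition
on a section. Hence $M_0$ is open in $M_X(2;0,3)$, and it is irreducible by
(i).

As $\cE$ is simple, the curve $C$ determines its section up to a scalar. So,
\'etale locally on $M_0$, the map $f$ is the projection from an open subset
of the $\PP^1$-bundle with fibres $\PP H^0(\cE(1))$. In particular $f$ is
smooth, and by (i) $M_0$ is smooth of dimension 9.

(iii) The map $\Phi$ is constant on the fibres of $f$, so it descends to a
morphism $g$. The class of $C$ in the Chow group is $c_2(\cE(1))$, which
differs from $c_2(\cE)$ by a fixed class. Since $d\Phi$ has rank 9
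everywhere by Proposition \ref{gauss}, $g$ is unramified.

(iv) By Theorem \ref{birat}, the general fibre of $\Phi$ is an irreducible
curve, so it is a single fibre of $f$. Hence $g$ is birational onto $D$. The
class of $D$ is given by Theorem \ref{four}.
\end{proof}

\end{document}
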